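\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Cau}{\mathrm{Cau}}
\newcommand{\lc}{[\![}
\newcommand{\rf}{]\!]}

\title{First integrals for nonlinear dispersive equations:\\ a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\emph{H\'elein showed that a chronological exponential, acting on analytic functionals,
produces first integrals of semilinear dispersive equations. We give a short proof of his
theorem, with the same radius of convergence and the same norm bound. Taylor's formula is
written twice, for the equation and for a scalar majorant equation. All the terms of the
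second formula are nonnegative and they dominate those of the first. This yields at once the
convergence of the series, the value of its sum and a geometric error bound.}
\end{abstract}

Let $u$ be a vector valued solution on the space-time $\R^{n+1}$ of
\begin{equation}\label{pde}
 Lu+N(u,\partial u)=0,
\end{equation}
where $L$ is an operator such as the Klein--Gordon, Dirac or Schr\"odinger operator and $N$
is real analytic. One would like to express a functional of the Cauchy data $[u]_{t_1}$ as
an explicit convergent series in the Cauchy data $[u]_{t_2}$ at another time. D.~Harrivel did
so for the quadratic Klein--Gordon equation. His result is described and extended in
\cite{hh}, and the general theorem is due to F.~H\'elein \cite{helein}. Our purpose is to
simplify its proof.

The theorem is formulated on the space $\mathcal{E}_0$ of free solutions, i.e.\ solutions of
$L\varphi=0$. Write $\Theta_tu$ for the free solution which has the same Cauchy data as $u$
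at time $t$. The nonlinearity induces on $\mathcal{E}_0$ the \emph{Lagrange--Duhamel} vector
field $V_t$. This field is majorized, uniformly in $t$, by a power series $X(z)$ with
nonnegative coefficients, which converges on some disc $|z|<r_0$. (Section~1 gives the
definitions and the standing hypotheses.) The first statement turns (\ref{pde}) into an
ordinary differential equation.

\begin{theo}\label{theo-ode}
On a time interval where $\|\Theta_tu\|<r_0$, a map $u$ solves (\ref{pde}) if and only if
$\varphi(t):=\Theta_tu$ is $\mathcal{C}^1$ and satisfies
\begin{equation}\label{ode}
 \varphi'(t)=-V_t(\varphi(t)).
\end{equation}
\end{theo}

Let $V_t\cdot f$ be the derivative of a functional $f$ along $V_t$. For $t_1\leq t_2$ the
chronological exponential is the series
\begin{equation}\label{texp}
 U_{t_1}^{t_2}f=T\hbox{exp}\left(\int_{t_1}^{t_2}d\tau\,V_\tau\cdot\right)f
 :=\sum_{k=0}^\infty\int_{t_1<\tau_1<\cdots<\tau_k<t_2}V_{\tau_k}\cdots V_{\tau_1}\cdot f\,d\tau,
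\end{equation}
whose term $k=0$ is $f$. For $t_2<t_1$ the inequalities are reversed and the $k$-th term is
multiplied by $(-1)^k$. We denote by $\F_r$ the space of functionals whose power series
converges normally at radius $r$, and by $e^{-tX}$ the flow of $\rho'=-X(\rho)$.

\begin{theo}[Main Theorem]\label{theo-main}
\begin{enumerate}
\item[(a)] For every $r>0$ there are $\overline{t},R>0$ with the following properties. If
$|t_2-t_1|<\overline{t}$ and $f$ has radius of convergence at least $r$, then (\ref{texp})
converges absolutely in $\F_R$. If moreover $u$ solves (\ref{pde}) between $t_1$ and $t_2$,
and its Cauchy data have norm less than $R$ at some time of this closed interval, then
\begin{equation}\label{first-integral}
 (U_{t_1}^{t_2}f)(\Theta_{t_2}u)=f(\Theta_{t_1}u).
\end{equation}
\item[(b)] More precisely, suppose that $0<r<r_0$ and $\rho:=e^{-|t_2-t_1|X}(r)>0$. Then
(\ref{texp}) converges absolutely in $\F_\rho$ for all $f\in\F_r$, the operator
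$U_{t_1}^{t_2}:\F_r\longrightarrow\F_\rho$ has norm at most $1$, and (\ref{first-integral})
holds for every solution such that $\|\Theta_{t_2}u\|<\rho$.
\end{enumerate}
\end{theo}
Part (a) is Theorem 0.2 of \cite{helein}, and (b) is the quantitative form obtained there in
Sections 5 and 6. (We use the numbering of the arXiv version.)\\

\noindent
\textbf{Plan of the paper}

Section 1 fixes the setting. In Section 2 we construct $X$ and prove Theorem \ref{theo-ode}.
Section 3 contains two elementary comparisons between $V_t$ and $X$. The main argument is the
proof of Theorem \ref{theo-key} in Section 4. The Main Theorem is deduced in Section 5, and
Section 6 gives examples. No result of \cite{helein} is used in the proofs.\\

\noindent
\textbf{Further comments}

In \cite{helein} the convergence and the identity (\ref{first-integral}) have separate proofs.
For the first, the flow of $X$ is extended to complex times and complex initial values. For
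the second, one shows that $t\longmapsto U_{t_1}^tf$ is Lipschitz continuous in a scale of
spaces, that $(t,\varphi)\longmapsto(V_t\cdot U_{t_1}^tf)(\varphi)$ is continuous, and that
$(U_{t_1}^tf)(\Theta_tu)$ can be differentiated in $t$. All these steps disappear here, as do
the auxiliary spaces $\F^{(k)}_r$. We compare two finite Taylor expansions in real time, and
we never differentiate the sum (\ref{texp}).

The ingredients are classical. Theorem \ref{theo-ode} is the interaction picture, or
Duhamel's formula (see e.g.\ \cite{segal}). Lemma \ref{lemm-majorant} is Cauchy's method of
majorants, as used for Lie series by W.~Gr\"obner \cite{groebner} and in the present setting
in \cite[Section 4]{helein}. The idea of measuring the loss of radius by the flow of $X$ comes
from \cite{hh,helein}. The expansion with remainder (\ref{taylor}) belongs to the chronological
calculus of A.~Agrachev and R.~Gamkrelidze \cite{ag}, extended to Banach manifolds in
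\cite{kl}. Bounding a Taylor remainder by positivity and a dilation of time is the usual proof
of S.~Bernstein's theorem that absolutely monotone functions are analytic
\cite[Chapter IV]{widder}. Our contribution is the observation that this last argument,
applied to the majorant equation, controls both the terms and the remainder of (\ref{texp}).

In finite dimension the convergence of chronological series for small times is well known:
see \cite[Proposition 2.1]{ag}, \cite[Section 5.1]{blm} and, for a short treatment of
autonomous fields, \cite{carrillo}. The standard route is to establish a bound of the form
$k!\,K^k$ for $k$-fold derivatives along the field. It can be adapted to obtain (a), but it
does not give the radius and the norm in (b), which are optimal for a given majorant
(Remark \ref{rema-sharp}). The proof below needs no such preliminary bound.

\section{Notations and hypotheses}

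\textbf{Series} --- Let $\X,\mathbb{Y}$ be real Banach spaces. A series from $\X$ to
$\mathbb{Y}$ is a formal sum $f=\sum_{p\geq0}f^{(p)}$ of bounded symmetric $p$-linear maps. We set
\[
 \lc f\rf(z):=\sum_{p\geq0}\|f^{(p)}\|z^p,
\]
where $\|f^{(p)}\|$ is the multilinear norm. The radius of convergence of $\lc f\rf$ is the
\emph{multiradius} of $f$. On the open ball of that radius the function
$f(\varphi):=\sum f^{(p)}(\varphi,\dots,\varphi)$ is $\mathcal{C}^1$, can be differentiated
term by term, and satisfies $\|f(\varphi)\|\leq\lc f\rf(\|\varphi\|)$. The real valued series
with $\lc f\rf(r)<\infty$ form the Banach space $\F_r$, with norm $\lc f\rf(r)$. If one
measures $f^{(p)}$ on the diagonal only, one gets the ordinary radius of convergence, which by
polarization is at most $e$ times the multiradius. With either convention, a functional with
radius of convergence at least $r$ thus belongs to $\F_{r/3}$. For power series in $z$, the
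symbol $\ll$ means inequality of all the coefficients.\\

\noindent
\textbf{The operator $L$} --- The map $u=(u_1,u_2)$ takes values in a finite dimensional real
space $E=E_1\oplus E_2$, and
\[
 Lu=\big(\gamma^0\partial_0u_1+P_1(\vec\partial)u_1,\ \partial_0^2u_2+P_2(\vec\partial)u_2\big).
\]
Here $\gamma^0$ is invertible and $P_1,P_2$ are matrix polynomials of degrees $d$ and $2d$,
with $d\geq1$. For all $\xi\in\R^n$ the matrices $h(\xi):=i(\gamma^0)^{-1}P_1(i\xi)$ and
$P_2(i\xi)$ are Hermitian, and $P_2(i\xi)\geq\alpha(\mu_0+|\xi|^{2d})$, where $\alpha>0$ and
$\mu_0\geq0$. All times belong to a fixed interval $I$, which is bounded if $\mu_0=0$. We
choose the origin of time in $I$. Constants may depend on $L$, $N$, $I$ and the Sobolev
exponent $s$.\\

\noindent
\textbf{The function spaces} --- The Cauchy data $[u]_t:=(u_1,u_2,\partial_0u_2)(t,\cdot)$ are
taken in
\[
 \Cau^s:=H^s(\R^n,E_1)\times H^s(\R^n,E_2)\times H^{s-d}(\R^n,E_2).
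\]
On an interval $J\subset I$ we only consider maps
$u\in\mathcal{C}^0(J,H^s)\cap\mathcal{C}^1(J,H^{s-d})$, and equations are understood weakly.
The space $\mathcal{E}_0$ of free solutions on $I$ has the norm
$\|\varphi\|:=\sup_{t\in I}\|[\varphi]_t\|_{\Cau^s}$. We shall see that for each
$w\in\Cau^s$ there is exactly one $\Phi_tw\in\mathcal{E}_0$ with Cauchy data $w$ at time $t$.
Thus $\Theta_tu=\Phi_t[u]_t$.\\

\noindent
\textbf{The nonlinearity} --- The function
$N=\big(N_1(u),N_2(u,\partial_0u_2,\vec\partial u)\big)$ is real analytic near $0$. It
vanishes at $0$, since nonzero constants are not in $H^s$. We assume one of the following:
\begin{enumerate}
\item[(i)] $s>n/2$ and $N_2$ depends only on $u$;
\item[(ii)] $s>n/2$, $s\geq d$ and $N_2$ is affine in the derivatives of $u$;
\item[(iii)] $s>n/2+1$ and, if $N_2$ involves $\partial_0u_2$, $s>n/2+d$;
\item[(iv)] $s=1$, $E=E_2$ and $N$ is a polynomial in $u$ with $(n-2)\deg N\leq n$.
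\end{enumerate}

\noindent
\textbf{The Lagrange--Duhamel vector field} --- For $w=(\psi_1,\psi_2,\chi)\in\Cau^s$ and
$\psi=(\psi_1,\psi_2)$, set
\[
\begin{array}{rcl}
 Aw&:=&\big(-(\gamma^0)^{-1}P_1(\vec\partial)\psi_1,\ \chi,\ -P_2(\vec\partial)\psi_2\big),\\[1mm]
 \mathcal{N}(w)&:=&\big((\gamma^0)^{-1}N_1(\psi),\ 0,\ N_2(\psi,\chi,\vec\partial\psi)\big).
\end{array}
\]
In terms of $w(t)=[u]_t$, Equation (\ref{pde}) reads $w'=Aw-\mathcal{N}(w)$. We define
\begin{equation}\label{defV}
 V_t(\varphi):=\Phi_t\,\mathcal{N}([\varphi]_t).
\end{equation}
In \cite{helein} this is written $\int_{y^0=t}G(\cdot-y)N(\varphi,\partial\varphi)(y)d\vec y$,
where $LG=0$ and $1_{x^0\geq0}G$ is the retarded fundamental solution. Both expressions are
the free solution with Cauchy data $\mathcal{N}([\varphi]_t)$ at time $t$.

\begin{rema}
Cases (i)--(iv) contain those of \cite[Proposition 2.1 and Remark 2.1]{helein}, except that
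the second condition in (iii) is not stated there. It is automatic if $d=1$. For $d\geq2$ some
condition is needed for $V_t$ to exist: if $n=1$, $s=2$, $L=\partial_0^2+\partial_1^4+1$ and
$N=(\partial_0u)^2$, then $\chi$ is an arbitrary $L^2$ function and $\chi^2$ need not be in
$L^2$. We use (i)--(iv) only to obtain Lemma \ref{lemm-N}. So our proof applies whenever $V_t$
is an analytic vector field near $0$ in $\mathcal{E}_0$.
\end{rema}

\section{The Lagrange--Duhamel formulation}

Besides Theorem \ref{theo-ode}, this section establishes the following.

\begin{prop}\label{prop-V}
The space $\mathcal{E}_0$ is complete and there is $C\geq1$ such that $\|\Phi_t\|\leq C$ for
$t\in I$. There are $r_0\in(0,\infty]$ and a power series $X$, convergent for $|z|<r_0$, such
that $V_t$ is given on the ball of radius $r_0$ by a series satisfying
\begin{equation}\label{hyp}
 \lc V_t\rf\ll X,\qquad
 (t,\varphi_1,\dots,\varphi_q)\longmapsto V_t^{(q)}(\varphi_1,\dots,\varphi_q)
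 \hbox{ is continuous for all }q.
\end{equation}
\end{prop}

\subsection{The linear equation}

\begin{lemm}\label{lemm-S}
The Fourier multipliers $S(t):=e^{tA}$ form a strongly continuous group on each $\Cau^s$, and
$C:=\sup_{t,\tau\in I}\|S(\tau-t)\|$ is finite. If $w,g\in\mathcal{C}^0(J,\Cau^s)$, then
$w'=Aw+g$ if and only if $v(t):=S(-t)w(t)$ is in $\mathcal{C}^1(J,\Cau^s)$ and
$v'(t)=S(-t)g(t)$.
\end{lemm}
\emph{Proof} --- With $\omega:=P_2(i\xi)^{1/2}$, the symbol of $S(t)$ has the two blocks
\[
 e^{ith(\xi)}\quad\hbox{and}\quad
 \left(\begin{array}{cc}\cos t\omega&\omega^{-1}\sin t\omega\\
 -\omega\sin t\omega&\cos t\omega\end{array}\right).
\]
The first is unitary. In the second, $|\omega|\leq c(1+|\xi|)^d$ and
\[
 |\omega^{-1}\sin t\omega|\leq\min\Big(|t|,\big(\alpha(\mu_0+|\xi|^{2d})\big)^{-1/2}\Big)
 \leq c(1+|\xi|)^{-d},
\]
where $c$ is uniform for bounded $t$, and for all $t$ if $\mu_0>0$. This gives the bounds on
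$S(t)$, and strong continuity follows by dominated convergence.

The operator $A$ is bounded from $\Cau^s$ to $\Cau^{s-d}$. Hence, under either of the two
conditions, $w$ and $v$ are $\mathcal{C}^1$ with values in $\Cau^{s-d}$, and
$v'=S(-t)(w'-Aw)$ by the product rule. Finally, if $v'=S(-t)g$ in $\Cau^{s-d}$, then $v$ is a
primitive of a continuous $\Cau^s$-valued map, so it is $\mathcal{C}^1$ in $\Cau^s$.
\hfill$\square$

\subsection{The nonlinearity}

\begin{lemm}\label{lemm-N}
For some $r_0>0$, the map $\mathcal{N}$ is given on the ball of radius $r_0$ by a series from
$\Cau^s$ to $\Cau^s$ of multiradius at least $r_0$.
\end{lemm}
\emph{Proof} --- We use the standard product estimate
\[
 \|g_1g_2\|_{H^b}\leq Q\|g_1\|_{H^a}\|g_2\|_{H^b},\qquad a>n/2,\quad 0\leq b\leq a.
\]
It follows by interpolation from the embedding $H^a\subset L^\infty$ (the case $b=0$) and the
fact that $H^a$ is an algebra (the case $b=a$).

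Expand $N=\sum_{\beta\neq0}c_\beta y^\beta$ in monomials of the coordinates $y$ of
$(\psi,\chi,\vec\partial\psi)$, with $\sum|c_\beta|\varepsilon^{|\beta|}<\infty$ for some
$\varepsilon>0$. For the monomials of $N_1$, apply the estimate repeatedly with $a=b=s$. For
those of $N_2$, take $a=b=s$ in case (i). In case (ii) take $a=s$ and $b=s-d$, and put the
factor containing a derivative, if there is one, in $H^b$. In case (iii) take $a=b=s-d$ if
$\chi$ occurs and $a=b=s-1$ otherwise. In case (iv) take $b=0$, and use instead H\"older's
inequality and the embeddings $H^1\subset L^{2p}$, $1\leq p\leq\deg N$.

In every case $H^b\subset H^{s-d}$. So each term $c_\beta y^\beta$ of degree $p$ contributes to
$\mathcal{N}$ the diagonal of a $p$-linear map from $\Cau^s$ to $\Cau^s$ of norm at most
$|c_\beta|K^p$, with $K$ independent of $\beta$. Symmetrizing does not increase the norm. Hence
$\lc\mathcal{N}\rf\ll\sum|c_\beta|(Kz)^{|\beta|}$. We enlarge $K$ so that it also bounds the
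embeddings $H^a\subset L^\infty$ used above, and take $r_0=\varepsilon/K$. On the ball of this
radius the series also converges almost everywhere to $\mathcal{N}(w)$. \hfill$\square$

\subsection{The vector field}

\emph{Proof of Proposition \ref{prop-V} and Theorem \ref{theo-ode}} --- By Lemma \ref{lemm-S}
with $g=0$, the free solution $\Phi_tw$ exists, is unique and satisfies
$[\Phi_tw]_\tau=S(\tau-t)w$. So $\Phi_t=\Phi_0S(-t)$ is an isomorphism from $\Cau^s$ onto
$\mathcal{E}_0$, with $\|\Phi_t\|\leq C$ and $\|\Phi_t^{-1}\|\leq1$, and both $\Phi_t$ and
$\Phi_t^{-1}$ are strongly continuous in $t$. Since
$V_t=\Phi_t\circ\mathcal{N}\circ\Phi_t^{-1}$, Lemma \ref{lemm-N} gives (\ref{hyp}) with
$X:=C\lc\mathcal{N}\rf$.

Now let $w(t)=[u]_t$, with $\|w(t)\|\leq\|\Theta_tu\|<r_0$. Then $g:=-\mathcal{N}(w)$ is
continuous, and
\[
 \Theta_tu=\Phi_0S(-t)w(t),\qquad -V_t(\Theta_tu)=\Phi_0S(-t)g(t).
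\]
So Theorem \ref{theo-ode} is the equivalence in Lemma \ref{lemm-S}. \hfill$\square$

\section{Analytic vector fields over a Banach space}

In this section and the next, $\X$ is any Banach space and $(V_t)_{0\leq t\leq T}$ is any
family of series from $\X$ to $\X$ which satisfies (\ref{hyp}), where $X=\sum X_qz^q$
converges for $|z|<r_0$. We compare $V_t$ with $X$, first through their action on functionals
and then through their integral curves. For a real valued series $f$ we set
$(V_t\cdot f)(\varphi):=\delta f_\varphi(V_t(\varphi))$, where $\delta f$ is the differential
of $f$, and
\[
 F_0:=\lc f\rf,\qquad F_{k+1}:=X\,\frac{dF_k}{dz}.
\]
The series $F_k$ have nonnegative coefficients. They converge on any open disc centered at $0$
on which $F_0$ and $X$ converge.

\begin{lemm}\label{lemm-majorant}
For all $\tau_1,\dots,\tau_k$ we have $\lc V_{\tau_k}\cdots V_{\tau_1}\cdot f\rf\ll F_k$.
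\end{lemm}
\emph{Proof} --- For any series $g$, the term of degree $p$ of $V_t\cdot g$ is the
symmetrization of
\begin{equation}\label{coeff}
 \sum_{q=0}^p(p-q+1)\,g^{(p-q+1)}\big(V_t^{(q)}(\varphi_1,\dots,\varphi_q),
 \varphi_{q+1},\dots,\varphi_p\big).
\end{equation}
Its norm is at most $\sum_q(p-q+1)\|g^{(p-q+1)}\|X_q$, which is the coefficient of $z^p$ in
$X\,d\lc g\rf/dz$. The result follows by induction on $k$. \hfill$\square$\\

Let $\Delta_k:=\{0<\tau_1<\cdots<\tau_k<T\}$, a set of volume $T^k/k!$. By (\ref{hyp}),
(\ref{coeff}) and induction,
$(V_{\tau_k}\cdots V_{\tau_1}\cdot f)^{(p)}(\varphi_1,\dots,\varphi_p)$ is jointly continuous
in the times and the vectors. Integrating these real valued functions in $\tau$ defines the
$k$-th term of (\ref{texp}),
\[
 U_kf:=\int_{\Delta_k}V_{\tau_k}\cdots V_{\tau_1}\cdot f\,d\tau,\qquad U_0f:=f,
\]
and Lemma \ref{lemm-majorant} gives
\begin{equation}\label{Uk}
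 \lc U_kf\rf\ll\frac{T^k}{k!}F_k.
\end{equation}
Suppose that $r$ is smaller than $r_0$ and than the multiradius of $f$. By the same lemma the
series $(V_{\tau_k}\cdots V_{\tau_1}\cdot f)(\varphi)$ converges uniformly in $\tau$ and in
$\|\varphi\|\leq r$. So it is continuous in $(\tau,\varphi)$, and its integral over $\Delta_k$
is $(U_kf)(\varphi)$.

By an \emph{integral curve} we mean a continuous map $\varphi:[0,T]\longrightarrow\X$ which is
$\mathcal{C}^1$ and satisfies (\ref{ode}) on every interval where $\|\varphi\|<r_0$.

\begin{lemm}\label{lemm-curve}
Let $\varphi$ be an integral curve, $0<r<r_0$ and $t,t'\in[0,T]$. If
$\|\varphi(t')\|<e^{-|t'-t|X}(r)$, then $\|\varphi(t)\|<r$.
\end{lemm}
\emph{Proof} --- Reversing time if necessary, assume $t\leq t'$, and set
$\sigma(\tau):=e^{-(\tau-t)X}(r)$. If $\|\varphi(t)\|\geq r$, there is a last time
$a\in[t,t')$ at which $\|\varphi(a)\|=\sigma(a)$. On $[a,t']$ we have
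$\|\varphi\|\leq\sigma<r_0$, hence $\|\varphi'\|\leq X(\sigma)=-\sigma'$. Therefore
$\|\varphi(a)\|\leq\|\varphi(t')\|+\sigma(a)-\sigma(t')<\sigma(a)$, a contradiction.
\hfill$\square$

\section{The time ordered exponential}

\begin{theo}\label{theo-key}
Let $0<r<r_0$, $\lambda\geq1$ and $f\in\F_r$. Assume that $\rho(t):=e^{-\lambda tX}(r)$ is
positive on $[0,T]$. Then
\begin{equation}\label{terms}
 \sum_{k=0}^\infty\lambda^k\lc U_kf\rf(\rho(T))\leq\lc f\rf(r).
\end{equation}
Moreover, for every integral curve with $\|\varphi(T)\|<\rho(T)$ and every $m\geq1$,
\begin{equation}\label{error}
 \Big|f(\varphi(0))-\sum_{k<m}(U_kf)(\varphi(T))\Big|\leq\lambda^{-m}\lc f\rf(r).
\end{equation}
\end{theo}
\emph{Proof} --- We may assume that the multiradius of $f$ is larger than $r$. Indeed the
general case follows by applying the result to radii $r'<r$ and letting $r'$ increase to $r$,
with monotone convergence in (\ref{terms}).\\

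\noindent
\emph{Step 1: Taylor's formula} --- Let $\varphi$ be an integral curve with $\|\varphi\|\leq r$
on $[0,T]$. For any series $g$ of multiradius larger than $r$, the chain rule gives
\[
 g(\varphi(t))=g(\varphi(T))+\int_t^T(V_\tau\cdot g)(\varphi(\tau))\,d\tau.
\]
Use this with $g=f$ and $t=0$, then under the integral with $g=V_{\tau_1}\cdot f$ and
$t=\tau_1$, and so on. After $m$ steps,
\begin{equation}\label{taylor}
 f(\varphi(0))=\sum_{k<m}(U_kf)(\varphi(T))
 +\int_{\Delta_m}(V_{\tau_m}\cdots V_{\tau_1}\cdot f)(\varphi(\tau_m))\,d\tau.
\end{equation}

\noindent
\emph{Step 2: The same formula on the real line} --- Apply (\ref{taylor}) to the space $\R$,
the vector field $\lambda X$, the function $F_0$ and the integral curve $\rho$. This gives
\begin{equation}\label{scalar}
 \lc f\rf(r)=\sum_{k<m}\lambda^k\frac{T^k}{k!}F_k(\rho(T))
 +\lambda^m\int_{\Delta_m}F_m(\rho(\tau_m))\,d\tau.
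\end{equation}
All the terms are nonnegative. So the sum and the last term are each at most $\lc f\rf(r)$.\\

\noindent
\emph{Step 3: Comparison} --- The bound on the sum, together with (\ref{Uk}), gives
(\ref{terms}). Next suppose that $\|\varphi(T)\|<\rho(T)$. Since
$\rho(T)\leq e^{-(T-t)X}(\rho(t))$, Lemma \ref{lemm-curve} gives
$\|\varphi(t)\|<\rho(t)\leq r$ for all $t$. So (\ref{taylor}) holds and, by Lemma
\ref{lemm-majorant}, its integrand is at most $F_m(\rho(\tau_m))$ in absolute value. The bound
on the last term of (\ref{scalar}) now gives (\ref{error}). \hfill$\square$

\begin{rema}\label{rema-sharp}
For $\lambda=1$ neither the radius nor the constant in (\ref{terms}) can be improved in
general. Take $\X=\R$, $V_t=X=z^2$ and $f(z)=\sum_{p\geq1}p^{-2}(z/r)^p$. Then
$\sum_kU_kf=f(z/(1-Tz))$ has radius of convergence exactly $r/(1+Tr)=e^{-TX}(r)$, and
(\ref{terms}) is an equality.
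\end{rema}

\section{Proof of the Main Theorem}

Set $T:=|t_2-t_1|$ and write $t_2=t_1+\epsilon T$ with $\epsilon=\pm1$. By Proposition
\ref{prop-V} the family $(\epsilon V_{t_1+\epsilon t})_{0\leq t\leq T}$ satisfies (\ref{hyp})
on $\X=\mathcal{E}_0$. For this family $\sum_kU_kf$ is the series $U_{t_1}^{t_2}f$. If $u$ is a
solution between $t_1$ and $t_2$, then $\varphi(t):=\Theta_{t_1+\epsilon t}u$ is continuous,
and it is an integral curve by Theorem \ref{theo-ode}.\\

\noindent
\emph{Proof of (b)} --- Inequality (\ref{terms}) with $\lambda=1$ gives the absolute
convergence in $\F_\rho$ and the norm bound. If $\|\varphi(T)\|<e^{-TX}(r)$, then by continuity
of the flow $\|\varphi(T)\|<e^{-\lambda TX}(r)$ for some $\lambda>1$. Letting $m\rightarrow\infty$
in (\ref{error}), we obtain (\ref{first-integral}).\\

\noindent
\emph{Proof of (a)} --- Let $r_1:=\min(r,r_0)/3$, so that $f\in\F_{r_1}$. Choose
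$\overline{t}>0$ such that $4\overline{t}X(r_1)\leq r_1$, and set $R:=r_1/(2C)$. For
$0\leq t\leq2\overline{t}$ we have
\[
 e^{-tX}(r_1)\geq r_1-tX(r_1)\geq r_1/2\geq R.
\]
So if $T<\overline{t}$, part (b) with the radius $r_1$ gives the convergence in $\F_R$. If
$\|[u]_{t_0}\|_{\Cau^s}<R$ for some $t_0$ between $t_1$ and $t_2$, then
\[
 \|\Theta_{t_0}u\|<CR=r_1/2\leq e^{-|t_2-t_0|X}\big(e^{-TX}(r_1)\big).
\]
By Lemma \ref{lemm-curve}, $\|\Theta_{t_2}u\|<e^{-TX}(r_1)$, and (b) yields
(\ref{first-integral}). \hfill$\square$

\section{Examples}

\textbf{Cubic equations}\\
Let $N$ be a homogeneous cubic polynomial. This includes the cubic Schr\"odinger equation
with $s>n/2$, and $\square u+m_0^2u+u^3=0$ on $\R^{1+3}$ with $s=1$. We can take $X(z)=cz^3$
and $r_0=\infty$. Then $e^{-TX}(r)=r(1+2cTr^2)^{-1/2}$ is positive for all $T$. Let $f$ be a
continuous linear functional and $a:=\|\Theta_{t_2}u\|$, and suppose that
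$\theta:=2c|t_2-t_1|a^2<1$. For $\lambda\geq1$ with $\lambda\theta<1$, let $r$ decrease to
$a(1-\lambda\theta)^{-1/2}$ in (\ref{error}). We find that the first $m$ terms of
(\ref{texp}), evaluated at $\Theta_{t_2}u$, give $f(\Theta_{t_1}u)$ with an error at most
\[
 \frac{\|f\|\,a}{\lambda^m\sqrt{1-\lambda\theta}}.
\]

\noindent
\textbf{Gauge theories}\\
On $\R^{1+3}$ and in the Lorenz gauge, the Dirac--Maxwell system falls under case (i) and the
Yang--Mills equation under case (ii), for every $s>3/2$.\\

\noindent
\textbf{Curved space-times}\\
H\'elein also gives a variant of the Main Theorem for $\square_gu+u^3=0$ on certain Lorentzian
manifolds. It rests on a separate geometric result \cite[Theorem 3.2]{helein}, which we do not
reprove, and which puts this equation in the form (\ref{ode}) with a continuous homogeneous
cubic field $V_t$. Such a field satisfies (\ref{hyp}) on compact time intervals, by
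polarization. Theorem \ref{theo-key} therefore replaces Sections 4--6 of \cite{helein} for
this variant too.

\begin{thebibliography}{99}

\bibitem{ag} A.A. Agrachev, R.V. Gamkrelidze, \emph{The exponential representation of flows
and the chronological calculus}, Math. USSR Sbornik 35 (1979), 727--785.

\bibitem{blm} K. Beauchard, J. Le Borgne, F. Marbach, \emph{On expansions for nonlinear
systems: error estimates and convergence issues}, C. R. Math. 361 (2023), 97--189.

\bibitem{carrillo} S.A. Carrillo, \emph{A quick proof of the regularity of the flow of
analytic vector fields}, C. R. Math. 359 (2021), 1155--1159.

\bibitem{groebner} W. Gr\"obner, \emph{Die Lie-Reihen und ihre Anwendungen}, Deutscher Verlag
der Wissenschaften, Berlin, 1960.

\bibitem{hh} D. Harrivel, F. H\'elein, \emph{First integrals for non linear hyperbolic
equations}, arXiv:0704.2674.

\bibitem{helein} F. H\'elein, \emph{First integrals for nonlinear dispersive equations},
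Trans. Amer. Math. Soc. 368 (2016), 6939--6978; arXiv:1311.0722.

\bibitem{kl} R.J. Kipka, Yu.S. Ledyaev, \emph{Extension of chronological calculus for
dynamical systems on manifolds}, arXiv:1405.3997.

\bibitem{segal} I. Segal, \emph{Non-linear semi-groups}, Ann. of Math. 78 (1963), 339--364.

\bibitem{widder} D.V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
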